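\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\bC{{\bf C}}
\def\bD{{\bf D}}
\def\bH{{\bf H}}
\def\bI{{\bf I}}
\def\be{{\bf e}}
\def\la{\langle}
\def\ra{\rangle}
\def\tr{{\rm tr}\,}
\def\Re{{\rm Re}\,}
\def\Hom{{\rm Hom}}

\begin{document}

\begin{frontmatter}
\title{Sharp Dimension Bounds for the Star-shapedness of Matricial Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda_{p,q}(\bA)$ be the joint $(p,q)$-matricial range of an $m$-tuple $\bA$ of
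self-adjoint operators on a Hilbert space $\cH$. Let $\sigma(p,q,m)$ be the least $n$ such that
this set is star-shaped whenever $\dim\cH\ge n$. Upper bounds and matching examples are given,
showing that
$$\sigma(p,q,m)=\left(pq-\tfrac12\right)m(m+1)\left(1+O\!\left(1/\max\{m,q\}\right)\right)$$
uniformly in all three parameters. For the joint numerical range the threshold is found exactly:
$\sigma(1,1,m)=(m+1)(\lfloor m/2\rfloor-1)+1$ for every $m\ge5$. It is also shown that the joint
rank $k$-numerical range is non-empty if $\dim\cH\ge(m+1)k-\lfloor\sqrt m\rfloor$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\cH$ be a complex Hilbert space and $\cS(\cH)$ the real space of bounded self-adjoint
operators on it. Write $\bH_k$ for the $k\times k$ Hermitian matrices, $\cV_k$ for the isometries
$X:\IC^k\to\cH$, and $\Re T=(T+T^*)/2$. The joint numerical range of
$\bA=(A_1,\dots,A_m)\in\cS(\cH)^m$ is
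$$W(\bA)=\{(\la A_1x,x\ra,\dots,\la A_mx,x\ra): x\in\cH,\ \|x\|=1\}.$$
It is convex for $m\le2$ by the Toeplitz--Hausdorff theorem, and for $m=3$ when $\dim\cH\ge3$
\cite{AYP}. For $m\ge4$ convexity can fail in arbitrarily high dimension, and one asks instead for
star-shapedness. A set $S$ is \emph{star-shaped} if it has a \emph{star-center}, that is, a point
$c\in S$ such that the segment $[b,c]$ lies in $S$ for all $b\in S$.

The same question arises for the joint $(p,q)$-matricial range
$$\Lambda_{p,q}(\bA)=\{(B_1,\dots,B_m)\in\bH_q^m:\ X^*A_jX=I_p\otimes B_j
\hbox{ for all $j$, for some }X\in\cV_{pq}\},$$
which comes from quantum error correction. Its special cases include the joint $q$-matricial range
$W(q:\bA)=\Lambda_{1,q}(\bA)$ and the joint rank $p$-numerical range
$\Lambda_p(\bA)=\Lambda_{p,1}(\bA)$. Denote by $\sigma(p,q,m)$ the least positive integer $n$ such
that $\Lambda_{p,q}(\bA)$ is star-shaped for all $\bA\in\cS(\cH)^m$ whenever $\dim\cH\ge n$.

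Li and Poon \cite{LP} treated the case $q=1$, and obtained in particular
$\sigma(1,1,m)\le\lfloor (m+1)/2\rfloor(m+1)^2$. Lau, Li, Poon and Sze \cite[Theorem 2.3]{LLPS}
proved the general bound
$$\sigma(p,q,m)\le(pq(m+2)-1)(m+1)^2 .$$
These proofs have two steps. First, a point of $\Lambda_K(\bA)$ yields a star-center if
$K\ge pq(m+2)$, or if $K>(m+1)/2$ when $p=q=1$. Second, $\Lambda_K(\bA)\neq\emptyset$ if $K\ge2$
and $\dim\cH\ge(K-1)(m+1)^2$, by an argument of Knill, Laflamme and Viola \cite{KLV}.

The second step has since been improved. Weaver \cite{Weaver} conjectured that
$\dim\cH\ge(m+1)K-m$ suffices. This holds for $m\le2$ \cite{LPS,AK}, and Liu \cite{Liu} recently
proved it for $K=2$. As reported in \cite{Liu}, Zhang \cite{Zhang} has shown that
$\dim\cH\ge(m+1)K-1$ suffices for all $K\ge2$. Inserting Zhang's bound in the first step gives
$$\sigma(p,q,m)\le pq(m+1)(m+2)-1,\qquad
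\sigma(1,1,m)\le(m+1)\left(\left\lfloor\tfrac{m+1}2\right\rfloor+1\right)-1 .$$
These are the best upper bounds we can extract from earlier work. The lower bounds known to us,
such as the one from \cite[Proposition 3.5]{LP}, are only linear in $m$.

In this paper we prove that
\begin{align}
\left(pq-\tfrac12\right)(m+1)(m-3)<\sigma(p,q,m)&\le\left(pq-\tfrac12\right)(m+1)^2
 &&(m\ge5),\label{eq:A}\\
p(q-1)\,m(m+1)<\sigma(p,q,m)&<pq\,m(m+1) &&(m\ge1),\label{eq:B}\\
\sigma(1,1,m)&=(m+1)\left(\lfloor m/2\rfloor-1\right)+1 &&(m\ge5).\label{eq:C}
\end{align}
Thus $\sigma(p,q,m)$ always has order $pqm^2$. Its ratio to $(pq-\frac12)m(m+1)$ differs from $1$
by at most $3/m$ when $m\ge5$, and always by at most $1/q$.

In Section 2, we replace $\Lambda_K(\bA)$ by a larger convex set whose non-emptiness follows from
Helly's theorem, and show that its points are star-centers. This bypasses Weaver's conjecture and
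gives the upper bounds in \eqref{eq:A} and \eqref{eq:C}. In Section 3, we show that
$\Lambda_K(\bA)\ne\emptyset$ if $\dim\cH\ge(m+1)K-\lfloor\sqrt m\rfloor$, which improves Zhang's
bound for $m\ge4$, and we deduce the upper bound in \eqref{eq:B}. The lower bounds are proved in
Section 4. Consequences, and the cases we have not settled, are collected in Section 5.

\medskip
We end this section with three reductions. For $c\in\IR^m$, write $cI_q=(c_1I_q,\dots,c_mI_q)$.
\begin{enumerate}
\item A tuple $\bB$ is in $\Lambda_{p,q}(\bA)$ exactly when $I_p\otimes\bB$ is in $W(pq:\bA)$. So
if $cI_{pq}$ is a star-center of $W(pq:\bA)$, then $cI_q$ is a star-center of $\Lambda_{p,q}(\bA)$.
\item On replacing $A_j$ by $A_j-c_jI$, we may suppose that a proposed star-center $cI_q$ is $0$.
\item Fix a finite dimensional subspace $\cH_0$ of $\cH$. Each point of $\Lambda_{p,q}(\bA)$
already arises from the compression of $\bA$ to some finite dimensional subspace containing
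$\cH_0$. Hence a common star-center for the ranges of all these compressions is a star-center of
$\Lambda_{p,q}(\bA)$.
\end{enumerate}

\section{Star-shapedness}

Suppose $\dim\cH<\infty$. Let $\Omega_K(\bA)$ be the set of $c\in\IR^m$ such that, for every
$t\in\IR^m$, the operator $\sum_jt_j(A_j-c_jI)$ is negative semidefinite on some $K$-dimensional
subspace. This is the intersection of half-spaces considered in \cite[Section 4]{LP}. It contains
$\Lambda_K(\bA)$, and it contains the set $\Omega_K$ of every compression of $\bA$.

\begin{theorem}\label{depth}
Let $\bA\in\cS(\cH)^m$ with $\dim\cH<\infty$, and let $K\ge(pq-\frac12)(m+1)$. Then $cI_q$ is a
star-center of $\Lambda_{p,q}(\bA)$ for every $c\in\Omega_K(\bA)$.
\end{theorem}

For the joint numerical range, a smaller $K$ is enough.

\begin{theorem}\label{depth1}
Let $\bA\in\cS(\cH)^m$ with $m\ge2$ and $\dim\cH<\infty$. If $m$ is odd, assume also that
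$\dim\cH\ge m$. Then every point of $\Omega_{\lfloor m/2\rfloor}(\bA)$ is a star-center of $W(\bA)$.
\end{theorem}

Since $\Omega_1(\bA)$ is the convex hull of $W(\bA)$, the cases $m=2,3$ are the convexity theorems
quoted in the introduction. The hypothesis for odd $m$ cannot simply be dropped, by
\cite[Proposition 3.5(a)]{LP}.

\begin{corollary}\label{upper1}
For all $p,q,m$,
$$\sigma(p,q,m)\le(m+1)\left(\left\lceil\left(pq-\tfrac12\right)(m+1)\right\rceil-1\right)+1
\le\left(pq-\tfrac12\right)(m+1)^2 .$$
For $m\ge4$, we have $\sigma(1,1,m)\le(m+1)(\lfloor m/2\rfloor-1)+1$.
\end{corollary}

We need three lemmas. The first is a version of Rado's centerpoint theorem \cite{Rado}; Helly's
theorem was used in this way for $m=2$ in \cite{LPS}.

\begin{lemma}\label{helly}
If $(m+1)(K-1)<\dim\cH<\infty$, then $\Omega_K(\bA)\neq\emptyset$.
\end{lemma}

\begin{proof}
For a subspace $\cL$ of codimension at most $K-1$, let $W_\cL\subseteq\IR^m$ be the convex hull of
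the joint numerical range of the compression of $\bA$ to $\cL$. Any $m+1$ such subspaces share a
unit vector, so any $m+1$ of the compact convex sets $W_\cL$ meet. By Helly's theorem they all
contain a point $c$. If $c\notin\Omega_K(\bA)$, then some $\sum_jt_j(A_j-c_jI)$ has at most $K-1$
non-positive eigenvalues. It is then positive definite on one of the subspaces $\cL$, which
contradicts $c\in W_\cL$.
\end{proof}

Let $\dim\cH<\infty$, fix $k\ge1$, and put $A_0=I$. For a linear map $X:\IC^k\to\cH$, define
$$\Phi(X)=(X^*A_0X,X^*A_1X,\dots,X^*A_mX)\in\bH_k^{m+1}.$$
Give $\bH_k^{m+1}$ the inner product $\la G,Z\ra=\sum_{j=0}^m\tr G_jZ_j$. The range $\Gamma$ of
$\Phi$ is a cone, and it is closed because $A_0=I$. Call $(X,Z)$ a \emph{normal pair} if $\Phi(X)$
is a point of $\Gamma$ nearest to $\Phi(X)-Z$. The next lemma records the usual first and second
order conditions for a quadratic map; compare \cite{Agrachev}.

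\begin{lemma}\label{normal}
Let $(X,Z)$ be a normal pair. Then
\begin{itemize}
\item[\rm(a)] $\sum_{j=0}^mA_jXZ_j=0$;
\item[\rm(b)] $\la Z,\Phi(Y)\ra\ge0$ whenever $\Re(X^*A_jY)=0$ for $j=0,\dots,m$.
\end{itemize}
\end{lemma}

\begin{proof}
For every $Y$, the function $s\mapsto\|Z+\Phi(X+sY)-\Phi(X)\|^2$ on $\IR$ has a minimum at $0$.
Its derivative there is four times the real part of $\sum_j\tr(Z_jX^*A_jY)$. Hence
$\sum_jZ_jX^*A_j=0$, which is (a). In the situation of (b), the function equals
$\|Z+s^2\Phi(Y)\|^2$, and (b) follows.
\end{proof}

The third lemma is the invariance principle of Bony \cite{Bony} and Brezis \cite{Brezis} for a
constant vector field.

\begin{lemma}\label{flow}
If $\tr Z_0\ge0$ for every normal pair $(X,Z)$, then $0$ is a star-center of $W(k:\bA)$.
\end{lemma}

\begin{proof}
Let $\bI=(I_k,0,\dots,0)$, and let $d(G)$ be the distance from $G$ to $\Gamma$. If $G+Z$ is a point
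of $\Gamma$ nearest to $G$ and $s\ge0$, then
$$d(G+s\bI)^2\le\|Z-s\bI\|^2=d(G)^2-2s\,\tr Z_0+ks^2\le d(G)^2+ks^2 .$$
For $G\in\Gamma$, apply this $N$ times with step $s/N$ to get $d(G+s\bI)^2\le ks^2/N$. Letting
$N\to\infty$ gives $\Gamma+s\bI\subseteq\Gamma$. Now let $\bB\in W(k:\bA)$ and $0\le t\le1$. Then
$(tI_k,t\bB)\in\Gamma$, so $(I_k,t\bB)\in\Gamma$. This says that $t\bB\in W(k:\bA)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
Let $k=pq$ and assume $c=0$. By Lemma \ref{flow}, it suffices to rule out a normal pair $(X,Z)$
with $\tr Z_0<0$. Given such a pair, choose a unit vector $e\in\IC^k$ with $\la Z_0e,e\ra<0$, and
set
$$B=\sum_{j=0}^m\la Z_je,e\ra A_j .$$
As $0\in\Omega_K(\bA)$, the operator $B$ is negative definite on a $K$-dimensional subspace $\cM$.

The real space $\cT=\{\Re(ve^*):v\in\IC^k\}$ has dimension $2k-1$. Consider the real linear map
$$\cM\to\cT^{m+1},\qquad y\mapsto\big(\Re(X^*A_jye^*)\big)_{j=0}^m .$$
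Its values are orthogonal to $Z$ by Lemma \ref{normal}(a), while $(ee^*,0,\dots,0)\in\cT^{m+1}$ is
not. So its rank is less than $(2k-1)(m+1)\le2K$, and its kernel contains some $y\ne0$. For
$Y=ye^*$ we have $\la Z,\Phi(Y)\ra=\la By,y\ra<0$, contrary to Lemma \ref{normal}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth1}]
Let $k=1$ and $K=\lfloor m/2\rfloor$, and assume $0\in\Omega_K(\bA)$. Again we rule out a normal
pair $(x,z)\in\cH\times\IR^{m+1}$ with $z_0<0$. Put $B=\sum_{j=0}^mz_jA_j$, and let $\cM$ be the
span of the eigenvectors of $B$ with negative eigenvalues. Then $\dim\cM\ge K\ge1$. By Lemma
\ref{normal}, we have $Bx=0$ and $x\neq0$. In particular, $x\perp\cM$.

Define a real linear map from $\cM\oplus\IR x$ to the hyperplane $z^\perp\subseteq\IR^{m+1}$ by
$$Jy=\big(\Re\la A_jx,y\ra\big)_{j=0}^m .$$
Suppose $J(v+\alpha x)=0$ with $v\in\cM$ and $\alpha\in\IR$. The coordinate $j=0$ gives $\alpha=0$,
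and then Lemma \ref{normal}(b) gives $v=0$. Thus $J$ is injective, and $2\dim\cM+1\le m$. This is a
contradiction if $m$ is even.

Now let $m=2K+1$, so that $\dim\cM=K$. Since $Bx=0$ and $z_0\ne0$, some $z_j$ with $j\ge1$ is
nonzero; say $z_m\neq0$. Define
$$L:\cM\to\IR^{2K},\qquad Lv=\big(\Re\la A_jx,v\ra\big)_{j=1}^{2K}.$$
If $Lv=0$, then $Jv=0$, because $v\perp x$ and $Jv\perp z$. So $L$ is invertible.

For small $\varepsilon>0$, let $g=\Phi(x)-\varepsilon z$. This point is nearer to $\Phi(x)-z$ than
$\Phi(x)$ is, so $g\notin\Gamma$. Also $g_0>0$. Hence the Hermitian forms of
$$A_j'=A_j-(g_j/g_0)I,\qquad j=1,\dots,m,$$
have no common zero other than $0$. Using $z\cdot\Phi(x)=\la Bx,x\ra=0$, we find
$$B':=\sum_{j=1}^mz_jA_j'=B+\rho I,\qquad\hbox{where }\rho=\varepsilon\|z\|^2/g_0>0 .$$
As $z_m\ne0$, it follows that
$$f(y):=\big(\la A_j'y,y\ra\big)_{j=1}^{2K}\neq0
\qquad\hbox{whenever }y\ne0\hbox{ and }\la B'y,y\ra=0 .$$

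For small $\varepsilon$, the operator $B'$ is negative definite on $\cM$ and positive definite on
$\cM^\perp$. Let $\Sigma=\{v\in\cM:\la B'v,v\ra=-1\}$, a sphere of dimension $2K-1$. Let
$u=x/(\sqrt\rho\,\|x\|)$, so that $\la B'u,u\ra=1$. The space $(\cM+\IC x)^\perp$ has dimension
$\dim\cH-K-1\ge K$. So there is a complex linear map $T$ from $\cM$ into this space with
$\la B'Tv,Tv\ra=-\la B'v,v\ra$. The subspaces $\cM$, $\IC x$ and $(\cM+\IC x)^\perp$ are invariant
under $B'$. Therefore
$$f_s(v)=f\big((\cos s)u+(\sin s)Tv+v\big),\qquad0\le s\le\pi/2,$$
is a homotopy of maps $\Sigma\to\IR^{2K}\setminus\{0\}$.

As $\varepsilon\to0$, we have $\la A_j'x,x\ra=O(\varepsilon)$, while $\rho/\varepsilon$ has a
positive limit and $\|v\|$ stays bounded above and away from $0$ on $\Sigma$. Thus, uniformly on
$\Sigma$,
$$f_0(v)=\frac{2}{\sqrt\rho\,\|x\|}\,Lv+O(1).$$
So $f_0$ has degree $\pm1$ for small $\varepsilon$. On the other hand,
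$f_{\pi/2}(\omega v)=f_{\pi/2}(v)$ whenever $|\omega|=1$. Hence $f_{\pi/2}$ factors through the
projective space of $\cM$, which has real dimension $2K-2$, and its degree is $0$. This
contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{upper1}]
Let $K=\lceil(pq-\frac12)(m+1)\rceil$, or $K=\lfloor m/2\rfloor$ for the second assertion. Take a
subspace $\cH_0$ of dimension $(m+1)(K-1)+1$; this number exceeds $m$ when $K\ge2$. By Lemma
\ref{helly}, the set $\Omega_K$ of the compression to $\cH_0$ contains a point $c$. The same point
serves for every larger finite dimensional subspace. Now apply Theorem \ref{depth} or
\ref{depth1}, and the third reduction in Section 1. The last inequality in the first display holds
because $K\le(pq-\frac12)(m+1)+\frac12$.
\end{proof}

\section{Non-emptiness of Joint Rank $k$-numerical Range}

When $pq$ is large compared with $m$, a better bound comes from keeping the two steps of
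\cite{LLPS} and improving both.

\begin{theorem}\label{nonempty}
Let $\bA\in\cS(\cH)^m$. If $\dim\cH\ge(m+1)k-\lfloor\sqrt m\rfloor$, then
$\Lambda_k(\bA)\neq\emptyset$.
\end{theorem}

\begin{theorem}\label{riccati}
Let $\bA\in\cS(\cH)^m$. Then $cI_q$ is a star-center of $\Lambda_{p,q}(\bA)$ for every
$c\in\Lambda_{pqm}(\bA)$.
\end{theorem}

\begin{corollary}\label{upper2}
For all $p,q,m$, we have $\sigma(p,q,m)\le pq\,m(m+1)-\lfloor\sqrt m\rfloor$.
\end{corollary}

The corollary is immediate from the two theorems. Like the arguments of Zhang and Liu
\cite{Zhang,Liu}, the proof of Theorem \ref{nonempty} minimizes the distance to scalar compressions
and adds up second variations. The gain over Zhang's bound comes from the choice of variations.

\begin{proof}[Proof of Theorem \ref{nonempty}]
Let $\nu=\lfloor\sqrt m\rfloor$. By compressing, assume $\dim\cH=n=(m+1)k-\nu$. Choose $X$ and
$c\in\IR^m$ to minimize the norm of
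$$Z=\Phi(X)-(I_k,c_1I_k,\dots,c_mI_k).$$
The minimum exists, because a bound on $Z$ bounds $X$ and then $c$. We must show that $Z=0$.
Suppose not. Minimality in $c$ gives $\tr Z_j=0$ for $j\ge1$. Also $(X,Z)$ is a normal pair, so
$\la Z,\Phi(X)\ra=0$ by Lemma \ref{normal}(a). Hence $\|Z\|^2=-\tr Z_0$, and
\begin{equation}\label{eq:trace}
\sum_{j=0}^m(\tr Z_j)A_j=-\|Z\|^2I .
\end{equation}

Let $F\subseteq\IC^k$ be the sum of the ranges of $Z_0,\dots,Z_m$. Let $r=\dim F\ge1$, and let
$\iota:F\to\IC^k$ be the inclusion. Each $Z_j$ vanishes on $F^\perp$, so it may be regarded as a
Hermitian operator on $F$. Consider the real linear map
$$\Psi:\Hom(F,\cH)\times\IR^{m+1}\to\Hom(F,\IC^k)^{m+1},\qquad
\Psi(V,v)=(X^*A_jV-v_j\iota)_{j=0}^m .$$
The map $(T_j)\mapsto\sum_jZ_jT_j$ sends $\Hom(F,\IC^k)^{m+1}$ onto $\Hom(F,F)$. By Lemma
\ref{normal}(a), it sends $\Psi(V,v)$ to the Hermitian operator $-\sum_jv_jZ_j$. So the range of
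$\Psi$ has real codimension at least $r^2$, and
$$\dim\ker\Psi\ge2nr+(m+1)-2(m+1)kr+r^2=m+1-\nu^2+(r-\nu)^2>0 .$$
Take a nonzero $(V,v)\in\ker\Psi$. Clearly $V\ne0$.

For a skew-Hermitian operator $S$ on $F$, put $Y=VS\iota^*$. Then $X^*A_jY=v_j\iota S\iota^*$ is
skew-Hermitian for all $j$, so Lemma \ref{normal}(b) gives
$$\sum_{j=0}^m\tr(SZ_jS^*\,V^*A_jV)\ge0 .$$
Sum over an orthonormal basis of the skew-Hermitian operators on $F$. Such a basis is also an
orthonormal basis of the complex space $\Hom(F,F)$, so $\sum_SSZ_jS^*=(\tr Z_j)I_F$. By
\eqref{eq:trace} we obtain $-\|Z\|^2\,\tr V^*V\ge0$, a contradiction.
\end{proof}

Theorem \ref{riccati} reduces to solving an algebraic Riccati equation. Such equations were used in
\cite{Woerdeman,LS} in connection with the convexity of the rank $k$-numerical range of one matrix.

\begin{lemma}\label{complete}
Let $\cM$ be a $km$-dimensional subspace of $\cH$, let $R_1,\dots,R_m:\IC^k\to\cM$, and let
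$X:\IC^k\to\cH$ satisfy $\|X\|<1$. Then there is $Y:\IC^k\to\cM$ such that $X+Y$ is an isometry and
$\Re(R_j^*Y)=0$ for $j=1,\dots,m$.
\end{lemma}

\begin{proof}
Any such $Y$ has norm at most $2$. By compactness we may therefore perturb the $R_j$ and assume
that $[R_1\ \cdots\ R_m]:\IC^{km}\to\cM$ is invertible. Choose $T:\IC^k\to\cM$ with $R_1^*T=iI_k$
and $R_j^*T=0$ for $j\ge2$. Then $Y=TH$ meets the linear conditions for every $H\in\bH_k$.

Maximize $\tr H$ subject to $(X+TH)^*(X+TH)\le I_k$. This is a convex program, its feasible set is
compact as $T$ is injective, and $H=0$ is strictly feasible. Let $H$ be a maximizer and $V=X+TH$.
By the Lagrange multiplier rule \cite[Section 5.9]{BV}, there is $M\ge0$ with $M(I_k-V^*V)=0$ and
$$\tr\Delta=\tr\big(M(V^*T\Delta+\Delta T^*V)\big)\qquad\hbox{for all }\Delta\in\bH_k .$$
If $Me=0$, then $\Delta=ee^*$ gives $\|e\|^2=0$. So $M$ is invertible, and $V^*V=I_k$.
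\end{proof}

\begin{proof}[Proof of Theorem \ref{riccati}]
Let $k=pq$ and assume $c=0$. There is a $km$-dimensional subspace $\cM$ to which every $A_j$,
$j\ge1$, compresses to $0$. Let $X_0\in\cV_k$ and $0\le t<1$. Apply Lemma \ref{complete} with
$X=\sqrt t\,X_0$ and $R_j=P_\cM A_jX_0$, where $P_\cM$ is the orthogonal projection onto $\cM$. The
resulting isometry satisfies $(X+Y)^*A_j(X+Y)=t\,X_0^*A_jX_0$ for $j=1,\dots,m$. So $0$ is a
star-center of $W(k:\bA)$.
\end{proof}

\section{Sharpness}

This section gives two families of finite dimensional examples. The first is commutative and is
nearly optimal for large $q$. The second is nearly optimal for large $m$, and optimal for $p=q=1$.

\begin{theorem}\label{lower2}
Let $q\ge2$. On a space of dimension $p(q-1)m(m+1)$ there is a commuting tuple $\bA\in\cS(\cH)^m$
such that $\Lambda_{p,q}(\bA)$ is not star-shaped.
\end{theorem}

\begin{theorem}\label{lower1}
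Let $m\ge5$ and $k=pq$. On a space of dimension
$(m+1)\big(k+\lfloor(k-\frac12)(m-4)\rfloor\big)$ there is a tuple $\bA\in\cS(\cH)^m$ such that
$\Lambda_{p,q}(\bA)$ is not star-shaped.
\end{theorem}

\begin{corollary}
The statements \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} hold.
\end{corollary}

\begin{proof}
The dimension in Theorem \ref{lower1} is at least $(k-\frac12)(m+1)(m-3)$, and it equals
$(m+1)(\lfloor m/2\rfloor-1)$ for $k=1$. With Corollary \ref{upper1}, this gives \eqref{eq:A} and
\eqref{eq:C}. Theorem \ref{lower2} and Corollary \ref{upper2} give \eqref{eq:B}, whose lower bound
is trivial for $q=1$.
\end{proof}

We first show that only scalar star-centers have to be excluded.

\begin{lemma}\label{scalar}
Suppose $\dim\cH<\infty$ and $\Lambda_{p,q}(\bA)$ is star-shaped. Then it has a star-center of the
form $cI_q$, and $c$ is a star-center of $\Lambda_{pq}(\bA)$.
\end{lemma}

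\begin{proof}
The star-centers of the compact set $\Lambda_{p,q}(\bA)$ form a compact convex set, which is
invariant under simultaneous unitary similarity. Averaging one of them over the unitary group gives
a star-center $cI_q$. Finally, $bI_q\in\Lambda_{p,q}(\bA)$ if and only if $b\in\Lambda_{pq}(\bA)$.
\end{proof}

For the rest of this section it is convenient to use tuples $(A_1,\dots,A_{m+1})$ with sum $I$.
Omitting the last entry changes the ranges only by an affine bijection. Every point $c$ of the
joint rank $k$-numerical range of such a tuple has coordinate sum $1$. In both examples we show that
all coordinates of a star-center would be too small for this. Let $\be_1,\dots,\be_{m+1}$ be the
standard basis of $\IR^{m+1}$.

\begin{proof}[Proof of Theorem \ref{lower2}]
Fix $0<\eta<1/(m+1)$, and put $h=p(q-1)\ge p$. Consider the $m(m+1)$ points
$$a^{si}=(1-\eta)\be_s+\eta\be_i,\qquad s\neq i .$$
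They are distinct and lie on a sphere, so each is a vertex of their convex hull. Let $\cH$ be the
direct sum of one copy $\cH_a$ of $\IC^h$ for each of these points $a$, and let $A_j$ act on
$\cH_a$ as the scalar $a_j$. Suppose $cI_q$ is a star-center of $\Lambda_{p,q}(\bA)$. We claim that
$c_s\le\eta$ for every $s$. This contradicts $\sum_sc_s=1$, so Lemma \ref{scalar} will finish the
proof.

Fix $s$. Let $\cC=\{a^{si}:i\ne s\}$, let $w$ be the barycenter of $\cC$, and let $v=a^{s's}$ for
some $s'\neq s$. The set $\cC\cup\{v\}$ is affinely independent. The tuple $\bA$ compresses to
$vI_p$ on a subspace of $\cH_v$, and to $wI_h$ on the diagonal copy of $\IC^h$ in
$\bigoplus_{a\in\cC}\cH_a$. So the tuple ${\rm diag}(v,w,\dots,w)$ of $q\times q$ matrices lies in
$\Lambda_{p,q}(\bA)$.

Move from this tuple towards $cI_q$. For each $t\in(0,1)$, we get $V:\IC^p\to\cH$ and
$W:\IC^h\to\cH$ whose components $V_a,W_a$ in $\cH_a$ satisfy, for every affine function $f$,
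\begin{align}
\textstyle\sum_af(a)V_a^*V_a&=f((1-t)v+tc)\,I_p,\label{eq:VV}\\
\textstyle\sum_af(a)W_a^*W_a&=f((1-t)w+tc)\,I_h,\label{eq:WW}\\
\textstyle\sum_af(a)W_a^*V_a&=0.\label{eq:WV}
\end{align}
Let $t\to0$. In \eqref{eq:VV}, take $f$ to be zero at $v$ and positive at the other points; then
$V_a=O(\sqrt t)$ for $a\ne v$. In \eqref{eq:WW}, take $f(x)=1-\eta-x_s$; then $W_a=O(\sqrt t)$ for
$a\notin\cC$.

Given $a\in\cC$, take $f$ equal to $1$ at $a$ and $0$ on the rest of $\cC\cup\{v\}$. Then
\eqref{eq:WW} and \eqref{eq:WV} give
$$W_a^*W_a=m^{-1}I_h+O(t),\qquad W_a^*V_a=O(t).$$
Since $W_a$ is a square matrix, it follows that $V_a=O(t)$ for $a\in\cC$. Finally, the function
$f(x)=x_s-\eta$ vanishes at $v$ and is non-positive at all the points outside $\cC$. So
\eqref{eq:VV} gives $t(c_s-\eta)\le O(t^2)$, and $c_s\le\eta$.
\end{proof}

The second example needs two more lemmas. We write $P_E$ for the orthogonal projection onto a
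subspace $E$. For $c\in\Lambda_k(\bA)$ and $A=\sum_jt_jA_j$, put $c(A)=\sum_jt_jc_j$.

\begin{lemma}\label{tangent}
Let $\dim\cH<\infty$, and let $\cS$ be the real span of $A_1,\dots,A_{m+1}$. Suppose that $\bA$
compresses to $bI_E$ on a $k$-dimensional subspace $E$, and that $E$ is the kernel of a positive
semidefinite $N\in\cS$. If $[b,c]\subseteq\Lambda_k(\bA)$, then there is $Y:E\to E^\perp$ such that
\begin{itemize}
\item[\rm(a)] $\Re(P_EAY)=0$ for all $A\in\cS$;
\item[\rm(b)] $Y^*AY=c(A)I_E$ for all $A\in\cS$ that vanish on $E$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<t<1$, take an isometry $X_t:E\to\cH$ with
$$X_t^*AX_t=((1-t)b(A)+tc(A))I_E\qquad\hbox{for all }A\in\cS .$$
Multiplying on the right by a unitary, we may assume that $S_t=P_EX_t$ is positive semidefinite on
$E$. Write $X_t=S_t+\sqrt t\,Y_t$. If $A$ vanishes on $E$, then $Y_t^*AY_t=c(A)I_E$. The case $A=N$
shows that $Y_t$ is bounded. Hence $S_t=(I_E-tY_t^*Y_t)^{1/2}=I_E+O(t)$, and
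$$X_t^*AX_t=b(A)I_E+2\sqrt t\,\Re(P_EAY_t)+O(t)\qquad\hbox{for all }A\in\cS .$$
Any limit point $Y$ of $Y_t$ as $t\to0$ satisfies (a) and (b).
\end{proof}

\begin{lemma}\label{column}
Let $\dim E=k$ and $\dim F=\lfloor(k-\frac12)\mu\rfloor$, where $\mu\ge0$ is an integer. Let
$u\in E$ be a unit vector and $\theta>0$. There are $R_1,\dots,R_\mu:E\to F$ such that
$\|Yu\|^2\le\theta\|Y\|^2$ for every $Y:E\to F$ with $\Re(R_l^*Y)=0$ for all $l$.
\end{lemma}

\begin{proof}
Let $u=u_1,\dots,u_k$ be an orthonormal basis of $E$. Label an orthonormal basis of $F$ as $f_{lb}$
$(1\le l\le\mu,\ 2\le b\le k)$ and $g_1,\dots,g_{\lfloor\mu/2\rfloor}$. Choose $\delta>0$ with
$\delta^2\dim F\le\theta$. Put $R_lu_b=f_{lb}$ for $b\ge2$. Let $R_1u,R_2u,\dots$ be
$\delta g_1,i\delta g_1,\delta g_2,i\delta g_2,\dots$, with $R_\mu u=0$ if $\mu$ is odd.

The $(1,1)$ entries of the equations $\Re(R_l^*Y)=0$ say that $Yu$ is orthogonal to all of
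$g_1,\dots,g_{\lfloor\mu/2\rfloor}$. The $(b,1)$ entries say that
$\la Yu,f_{lb}\ra=-\la R_lu,Yu_b\ra$, which has modulus at most $\delta\|Y\|$. The estimate
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower1}]
By Lemma \ref{scalar}, it suffices to make $\Lambda_k(\bA)$ fail to be star-shaped. Put
$\theta=1/(50(m+1))$ and
$$\cH=\bigoplus_{s=1}^{m+1}\cH_s,\qquad\cH_s=E_s\oplus F_s,\qquad\dim E_s=k,\qquad
\dim F_s=\lfloor(k-\tfrac12)(m-4)\rfloor .$$
Pair the indices as $\{1,2\},\{3,4\},\dots$, and write $s'$ for the partner of $s$. If $m$ is even,
the index $m+1$ is unpaired. In that case $m\ge6$, so $\dim F_1\ge k$, and we fix a $k$-dimensional
subspace $E_*\subseteq F_1$. If $m$ is odd, ignore every mention of $E_*$.

\medskip\noindent\emph{The commuting part.}
Let $\bD=(D_1,\dots,D_{m+1})$ be the commuting tuple whose joint eigenvalue is
$$2\be_s-\be_3\ \hbox{ on }E_s\ (s=1,2),\qquad2\be_s-\be_1\ \hbox{ on }E_s\ (s\ge3),\qquad
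\tfrac32\be_1-\tfrac12\be_2\ \hbox{ on }E_*,$$
and $\be_s$ on the rest of $\cH_s$. Then $\sum_jD_j=I$ and $D_j\le2P_{\cH_j}$. For paired $s$, both
$D_{s'}$ and $2I-D_s$ vanish on $E_s$, and $\frac12I\le2I-D_s\le3I$ on $E_s^\perp$. Likewise, both
$D_{m+1}$ and $D_2+\frac12I$ vanish on $E_*$, and $\frac12I\le D_2+\frac12I\le3I$ on $E_*^\perp$.

\medskip\noindent\emph{The perturbation.}
Given Hermitian $C_1,\dots,C_{m-2}$ and two positions, we form an $(m+1)$-tuple with sum $0$ as
follows. Put $0$ in the two positions, and $C_1,\dots,C_{m-2},-\sum_lC_l$ in the others. Maps
between subspaces of $\cH$ are extended by zero.

For a pair $\{s,s'\}$, take a unitary $U:E_s\to E_{s'}$. Take $R_l:E_s\to F_{s'}$ and
$R_l':E_{s'}\to F_s$ from Lemma \ref{column} with $\mu=m-4$. Set
$$C_1=\Re U,\qquad C_2=\Re(iU),\qquad C_{l+2}=\Re(R_l+R_l')\quad(1\le l\le m-4),$$
and form the tuple with zeros in positions $s,s'$. Let $\bC$ be the sum of these tuples over all
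pairs.

If $m$ is even, take a unitary $U:E_*\to E_{m+1}$, and take $R_l:E_*\to F_{m+1}$ from Lemma
\ref{column}. Form the tuple $\bC_*$ from $\Re U,\Re(iU),\Re R_1,\dots,\Re R_{m-4}$, with zeros in
positions $2$ and $m+1$. If $m$ is odd, let $\bC_*=0$. Fix $\varepsilon_*>0$ so small that the
entries of $\varepsilon_*\bC_*$ have norm at most $\theta/2$. Define
$$\bA(\varepsilon)=\bD+\varepsilon_*\bC_*+\varepsilon\bC ,$$
where $\varepsilon\ge0$ is small enough that $\|A_j-D_j\|\le\theta$ for all $j$.

\medskip\noindent\emph{One coordinate of a star-center.}
Consider either of the following situations:
\begin{itemize}
\item[(i)] $\bA=\bA(\varepsilon)$ with $\varepsilon>0$, the index $s$ is paired, $E=E_s$,
$N=2I-A_s$ and $j=s'$;
\item[(ii)] $m$ is even, $\bA=\bA(0)$, $E=E_*$, $N=A_2+\frac12I$ and $j=m+1$.
\end{itemize}
In each case, only one of the perturbing tuples acts non-trivially on $E$. It maps $E$ into
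$\cH_j$, and it is zero in the positions that define $N$ and $A_j$. So $\bA$ compresses on $E$ to a
scalar tuple $bI_E$, both $N$ and $A_j$ vanish on $E$, and $\frac14I\le N\le4I$ on $E^\perp$. We
claim that
\begin{equation}\label{eq:claim}
[b,c]\subseteq\Lambda_k(\bA)\quad\hbox{implies}\quad c_j\le48\theta .
\end{equation}

Take $Y$ from Lemma \ref{tangent}. Since $Y^*NY=c(N)I_E\le4I_E$, we have $\|Y\|^2\le16$. Part (a)
of that lemma gives $\Re(P_EC_lY)=0$ for the operators $C_1,\dots,C_{m-2}$ attached to $E$. The
equations for $l=1,2$ force $P_{E_j}Y=0$. By Lemma \ref{column}, the remaining equations give
$\|P_{F_j}Yu\|^2\le\theta\|Y\|^2$ for a unit vector $u\in E$. Now part (b), together with
$A_j\le2P_{\cH_j}+\theta I$, yields
$$c_j=\la A_jYu,Yu\ra\le2\|P_{\cH_j}Yu\|^2+\theta\|Y\|^2\le3\theta\|Y\|^2\le48\theta .$$
This proves \eqref{eq:claim}.

\medskip\noindent\emph{Conclusion.}
Suppose $\Lambda_k(\bA(\varepsilon))$ has a star-center $c(\varepsilon)$ for every small
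$\varepsilon>0$. Let $c$ be a limit point of $c(\varepsilon)$ as $\varepsilon\to0$. By
\eqref{eq:claim} in situation (i), we have $c_j\le48\theta$ for every paired index $j$.

Suppose $m$ is even. The compression of $\bA(\varepsilon)$ to $E_*$ is a scalar tuple $bI_{E_*}$
that does not depend on $\varepsilon$. So $[b,c(\varepsilon)]\subseteq\Lambda_k(\bA(\varepsilon))$.
By compactness of $\cV_k$, it follows that $[b,c]\subseteq\Lambda_k(\bA(0))$. Situation (ii) then
gives $c_{m+1}\le48\theta$.

In both cases $1=\sum_jc_j\le48\theta(m+1)<1$, which is absurd. So $\Lambda_k(\bA(\varepsilon))$ is
not star-shaped for some $\varepsilon>0$.
\end{proof}

\section{Related Results}

We list some consequences, followed by the questions that remain.

\begin{enumerate}
\item Real affine images of star-shaped sets are star-shaped. So, as in \cite{LLPS}, the upper
bounds for $\sigma(1,q,m)$ apply to the joint $q$-numerical range and to the joint $C$-numerical
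range with $C\in\bH_q$. Our star-centers are scalar, so the upper bounds also apply to the set of
diagonal tuples in $\Lambda_{p,q}(\bA)$, which was studied in \cite{Cao} for hybrid quantum codes.
For operators that are not self-adjoint, replace $m$ by $2m$.

\item For one self-adjoint operator, $\sigma(p,q,1)=2pq-1$. The upper bound is Corollary
\ref{upper2}. The lower bound follows from Lemma \ref{scalar}, since
$\Lambda_k(I_{k-1}\oplus0_{k-1})=\emptyset$.

\item For one arbitrary operator $A\in\cB(\cH)$, the set $\Lambda_K(A)$ is non-empty when
$\dim\cH\ge3K-2$ \cite{LPS}. By Theorem \ref{riccati}, the $q$-matricial range $W(q:A)$ is therefore
star-shaped when $\dim\cH\ge6q-2$. By Theorem \ref{lower2}, this can fail for a normal matrix of
size $6q-6$ if $q\ge2$.

\item For the joint numerical range, the classical results give $\sigma(1,1,m)=1$ for $m\le2$ and
$\sigma(1,1,3)=3$. With \eqref{eq:C}, only $m=4$ is left. The proof of Theorem \ref{lower1} works
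for $m=4$ if we take $\cH_5=\{0\}$ and omit $E_*$; then $c_5\le\theta$ because
$\|A_5\|\le\theta$. Together with Corollary \ref{upper1}, this gives $\sigma(1,1,4)\in\{5,6\}$. We
have not decided between these two values.
\end{enumerate}

We have not found a formula for $\sigma(p,q,m)$ when $pq\ge2$ and $m\ge2$. In particular, if
$p\to\infty$ with $m$ and $q$ fixed, then \eqref{eq:A} and \eqref{eq:B} determine it only up to a
bounded factor. Theorem \ref{nonempty} exceeds Weaver's conjectured bound by
$m-\lfloor\sqrt m\rfloor$, so that conjecture is not settled here either.

\end{document}
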